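\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist{noitemsep}

\title{Correlation Clustering under Arbitrary Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $(9/4+\epsilon)$-approximation for correlation clustering under every constraint on the color counts of a cluster, for any fixed number of colors. This includes arbitrary lower and upper bounds on a fixed number of overlapping groups. The constraint is never violated. For proportional fairness the same ratio holds with any number $C$ of colors, where the best published ratio was $O(C^{3.81})$.

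The algorithm rounds a Sherali--Adams relaxation. A voter model decides which fractional clusters are sampled together, and the analysis reduces to one inequality about a pair of vertices.

We also prove that with a constant number of overlapping groups, the problem is NP-hard to approximate within $3/2-\epsilon$. Fair correlation clustering is therefore strictly harder to approximate than its unconstrained version.
\end{abstract}

\section{Introduction}

Fair clustering asks that protected groups be suitably represented in every cluster. Chierichetti et al.~\cite{CKLV} required each cluster to reproduce the proportions of the whole data set. Later work allowed upper bounds on the share of each group~\cite{AEKM19}, and then arbitrary lower and upper bounds on groups that may overlap~\cite{BCFN}. Algorithms for the general model typically violate the bounds slightly.

Ahmadian, Epasto, Kumar, and Mahdian~\cite{AEKM} and Ahmadi et al.~\cite{AGSS} brought these constraints to correlation clustering. The reduction in~\cite{AEKM} applies to any constraint that is closed under unions. It first cuts the input into small fair sets, called fairlets, and it loses a factor that grows with their size. It gives ratio $256$ when no color may exceed half of a cluster, and $O(C^2)$ when $C$ colors must be equally represented. This leaves two basic questions. Can the general model be approximated within an absolute constant, with no violation? And does fairness make the problem harder to approximate at all?

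Our main result answers the first question for any fixed number of groups. We obtain ratio $9/4+\epsilon$ for an \emph{arbitrary} set of allowed color counts (Theorem~\ref{thm:main}). The ratio does not depend on the number of groups, on the bounds, or on the size of a fairlet. For proportional fairness the number of colors may be unbounded. To our knowledge, this is the first constant-factor approximation without violation for general bounds, even for two colors.

We do not construct fairlets. We fix the color counts of the output clusters, choose only the part of each cluster that carries its positive edges, and fill the remaining places arbitrarily. Fairness then holds by construction. The difficulty is that parts sampled from a fractional solution compete for vertices, and we control this competition with a voter model.

Our second result answers the other question. With a constant number of overlapping groups, no ratio below $3/2$ is possible unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). Ratios below $3/2$ are known without constraints.

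\para{Related work}
We mention the closest results and the sources of our tools.

\noindent{\it Correlation clustering.}
The problem is due to Bansal et al.~\cite{BBC}. Charikar et al.~\cite{CGW} gave a deterministic $4$-approximation. The Sherali--Adams hierarchy~\cite{CLN}, preclustering into near-cliques~\cite{CLLN}, and the cluster LP~\cite{Cao} led to ratio $1.485+\epsilon$. Recent preprints reach $1.3865+\epsilon$ deterministically~\cite{GS} and slightly less than $4/3$ with randomization~\cite{AK}. With only an upper bound on cluster sizes, Ma et al.~\cite{Ma} obtain $1.7537+\epsilon$. In that problem an infeasible cluster can be repaired by splitting it, which fairness does not allow.

\noindent{\it Fairness in correlation clustering.}
For proportional fairness, Chakraborty et al.\ obtained a constant ratio for two colors~\cite{CCDNN} and $O(C^{3.81})$ for $C$ colors~\cite{CCDN}, by repairing an unconstrained solution. Ahmadian and Negahbani~\cite{AN} treat upper bounds $\alpha_i$ on any number of overlapping groups. Their ratio is $O(1/(\epsilon\min_i\alpha_i))$, they exceed the bounds by a factor $1+\epsilon$, and they may output unfair singletons. On incomplete graphs no finite ratio is possible~\cite{SZ}.

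\noindent{\it Techniques.}
Our atoms are a form of the preclustering in~\cite{CLLN}. We use shifting~\cite{HM} and correlation reduction by conditioning~\cite{BRS,RT}. The voter model is a classical particle system~\cite{HL}; we know of no earlier use of it in rounding a clustering relaxation. The hardness proof adapts Feige's covering gadgets~\cite{Feige}.

\section{Problem Statement}

\para{Correlation clustering}
The input $G$ is a complete graph on a set $V$ of $n$ vertices, with edges split into $E^+$ and $E^-$. The cost of a partition of $V$ is the number of positive edges between clusters plus the number of negative edges inside clusters. Write $\deg(v)$ for the positive degree of $v$, and $N[v]$ for $v$ together with its positive neighbors. Let $e(S)$ count the positive edges inside $S$, and let $g(v,S)$ count those from $v$ to $S$. The cost of a partition $\mathcal C$ equals
\begin{equation}\label{eq:cost}
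|E^+|+\sum_{S\in\mathcal C}\binom{|S|}{2}-2\sum_{S\in\mathcal C}e(S).
\end{equation}

\para{Fairness constraints}
Every vertex has a color, and $\chi(S)$ is the vector of color counts of $S$. For a count vector $\tau$, let $|\tau|$ be the sum of its entries. A \emph{constraint} is a set $\CF$ of nonzero count vectors, given by a polynomial-time membership test. A clustering is \emph{fair} if $\chi(S)\in\CF$ for every cluster $S$. We assume that a fair clustering exists, and $\OPT$ is the least cost of one.

The constraint has \emph{dimension} $d$ if we are given nonzero count vectors $f^1,\dots,f^d$ with disjoint supports such that every member of $\CF$ is $\sum_h t_hf^h$ for nonnegative integers $t_h$. Let $\Lambda$ be the set of such combinations that are at most $\chi(V)$ in every coordinate. Then $|\Lambda|\le(n+1)^d$, and we may assume $\CF\subseteq\Lambda$. The main examples are these.
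\begin{itemize}
\item Proportional fairness has $d=1$ for any number of colors. Take $f^1$ to be $\chi(V)$ divided by the greatest common divisor of its entries.
\item Every constraint on $C$ colors has dimension $C$.
\item Bounds $\alpha_i|S|\le|S\cap V_i|\le\beta_i|S|$ on overlapping groups $V_1,\dots,V_\ell$ have dimension at most $2^\ell$. Color each vertex by the set of groups that contain it.
\end{itemize}
Any restriction on cluster sizes can be added without changing $d$. Some bound on $d$ is necessary: if all colors are distinct, then finding a fair clustering is the exact cover problem.

\section{Overview of Results}\label{sec:overview}

\begin{thm}\label{thm:main}
For every fixed $d$ and $\epsilon>0$, there is a randomized polynomial-time algorithm for constraints of dimension $d$ that always outputs a fair clustering, with expected cost at most $(9/4+\epsilon)\OPT$.
\end{thm}

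\begin{thm}\label{thm:hard}
For every $\epsilon>0$ there is an $\ell$ such that fair correlation clustering with upper bounds on $\ell$ overlapping groups is NP-hard to approximate within $3/2-\epsilon$.
\end{thm}

Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. Here we reduce Theorem~\ref{thm:main} to a rounding problem. Fix a small $\eta>0$ with $1/\eta$ an integer, and put $\delta=\eta^4$. The notation $O(\cdot)$ hides absolute constants, while $O_\delta(\cdot)$ may depend on $\delta$ and $d$.

\para{Plans}
A \emph{plan} is a list of \emph{hosts} $\tau_j\in\CF$ and disjoint \emph{pieces} $P_j\subseteq V$, possibly empty, with $\chi(P_j)\le\tau_j$. Its \emph{total} is $\sum_j\tau_j$, its \emph{host cost} is $\sum_j\binom{|\tau_j|}2$, and its \emph{value} is its host cost minus $2\sum_je(P_j)$. If the total is $\chi(V)$, then the unused vertices of each color exactly fill the unused places. By~\eqref{eq:cost}, this gives a fair clustering of cost at most $|E^+|$ plus the value.

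\para{Atoms}
Compute a $4$-approximate unconstrained clustering $\CA$~\cite{CGW}. For $v\in A\in\CA$ let $\err(v)=|N[v]\triangle A|$, so that $\sum_v\err(v)\le8\OPT$. If $\sum_{v\in A}\err(v)\le\eta^3|A|^2$, then we call
\[
K=\{v\in A:\err(v)\le\eta|A|\}
\]
an \emph{atom}. Note that $|A\setminus K|\le\eta^2|A|$. Let $R$ be the set of vertices in no atom. We have $\deg(v)\le|A|+\err(v)$. Summing this over the clusters that give no atom, and over the sets $A\setminus K$, shows that
\begin{equation}\label{eq:vol}
\vol(R):=\sum_{v\in R}\deg(v)\le2\eta^{-3}\sum_v\err(v)\le16\eta^{-3}\OPT .
\end{equation}
So an error of $O(\delta)\vol(R)$ is affordable. No such slack is available on atoms.

\para{Layers}
Let $\kappa=\delta^{-1/\delta}$ and choose $\omega$ uniformly from $\{0,\dots,1/\delta-1\}$. For $i\ge-1$, \emph{layer} $i$ is the interval $[\Delta_i,\kappa\Delta_i)$, where $\Delta_i=\delta^{-\omega}\kappa^i$. Two numbers in $[1,\infty)$ with ratio at most $1/\delta$ lie in different layers with probability at most $\delta$. An atom $K$ belongs to the layer of $|K|$. Let $R_i$ consist of the vertices of $R$ whose degree lies in layer $i$.

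Put every atom independently into one of $\delta^{-2}$ \emph{blocks}, uniformly at random. An atom $K$ of layer $i$ is a \emph{candidate} of $v\in R_i$ if $g(v,K)\ge\delta\deg(v)$. The vertex $v$ is \emph{eligible} for $K$ if $K$ is the only candidate of $v$ in its block.

Now fix a layer, and write $\Delta=\Delta_i$ and $m=|R_i|$. An atom can be used in two kinds of \emph{modes}. In each, its \emph{credit} is a lower bound on the number of positive edges inside its pieces.
\begin{itemize}
\item In a \emph{whole mode}, $K$ has one host $\tau\in\CF$. Its piece $P$ consists of vertices of $K$ and eligible vertices, with $\chi(P)\le\tau$. The credit is
\[
e(K)-\sum_{u\in K\setminus P}\deg(u)+\sum_{v\in P\setminus K}g(v,K).
\]
\item In a \emph{split mode}, $K$ has a possibly empty sequence of hosts. Each host in turn takes as many unused vertices of $K$ of each color as it can. The credit is $\sum_h\binom{|P_h|}2$, over the resulting pieces $P_h$, minus the number of negative edges inside $K$.
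\end{itemize}
In a split mode, the size of a piece depends only on the partial sums of the hosts before and after it. So for each total $c\in\Lambda$, a dynamic program over $\Lambda$ finds the sequence that minimizes host cost minus twice the credit. The algorithm uses only these sequences.

For pieces inside $R_i$ we need a polynomial-size list of descriptions. Consider the hosts $\tau=\sum_ht_hf^h$ with $|\tau|$ in the layer. Two of them are in the same \emph{class} if $\lfloor d\,t_h|f^h|/(\delta\Delta)\rfloor$ agrees for every $h$. There are $O_\delta(1)$ classes. Let $\capa(\gamma)$ be the coordinatewise minimum of class $\gamma$. Every $\tau\in\gamma$ satisfies $|\tau|-|\capa(\gamma)|\le\delta\Delta$.

Put $k=\lceil(\kappa/\delta)\ln(1/\delta)\rceil$. A \emph{name} $j$ consists of a $k$-tuple of vertices of $R_i$, a class $\gamma_j$, and a flag that is either \emph{real} or \emph{virtual}. The first vertex of the tuple is the \emph{anchor} of $j$. The \emph{support} $V_j$ is the set of vertices of $R_i$ that lie in $N[u]$ for some $u$ in the tuple. Thus $|V_j|\le D:=2k\kappa\Delta$. A virtual piece will have no host. It only records that its vertices are together in the optimum.

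\para{Layer solutions}
A \emph{layer solution} $X$ has three components.
\begin{enumerate}
\item A mode, with its pieces, for every atom of the layer.
\item A list of at most $m/(\delta\Delta)$ \emph{free hosts}, of which $N_\gamma$ are in class $\gamma$.
\item For every $v\in R_i$, a value $X_v$ that is a name, an atom, or $\bot$. We have $X_v=K$ exactly when $v$ is in the piece of $K$.
\end{enumerate}
If $P_j=\{v:X_v=j\}$ is nonempty, then it must contain the anchor of $j$, lie in $V_j$, and satisfy $\chi(P_j)\le\capa(\gamma_j)$. At most $m/(\delta\Delta)$ names may be used, and at most $N_\gamma$ real names of class $\gamma$.

The total of $X$ is the sum of all its hosts. Its \emph{gain} is the sum of the credits plus $\sum_{j\text{ real}}e(P_j)$. Let $\val(X)$ be its host cost minus twice its gain. Its \emph{penalty} $\pen(X)$ is the sum of three terms:
\begin{itemize}
\item the number of positive edges in $R_i$ whose ends do not share a name;
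\item the number of negative edges in $R_i$ whose ends share a name;
\item the sum of $g(v,K)$ over all $v$ and $K$ such that $v$ is eligible for $K$ and $X_v\neq K$.
\end{itemize}
Define
\[
\Phi(X)=\val(X)+\tfrac54\pen(X).
\]

The first lemma expresses an optimal clustering by layer solutions. It is proved in Appendix~\ref{app:structure}. The second is the subject of Section~\ref{sec:round}.

\begin{lemma}\label{lem:structure}
For every choice of $\omega$ and the blocks, there are layer solutions $X^i$ and a list of further hosts, of host cost $h_0$, whose totals add up to $\chi(V)$. They can be chosen so that
\[
\E\Big[|E^+|+h_0+\sum_i\Phi(X^i)\Big]\le\big(\tfrac94+O(\eta)\big)\OPT .
\]
\end{lemma}

\begin{lemma}\label{lem:layer}
For each layer one can compute, in randomized polynomial time, a table of plans indexed by their totals. The plans use only $R_i$ and the atoms of the layer. For every layer solution $X$, the table has an entry for the total of $X$, and its expected value is at most $\Phi(X)+O(\delta)m\Delta$.
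\end{lemma}

\begin{algorithm}[h]
\caption{Correlation clustering under a constraint $\CF$}
\begin{algorithmic}[1]
\State Compute the atoms, and draw the layers and blocks.
\State Compute the table of Lemma~\ref{lem:layer} for every layer.
\State Compute one more table: for each total, the cheapest plan whose pieces are all empty.
\State Pick one plan from each table, with overall total $\chi(V)$ and least overall value.
\State Fill the unused places and output the clustering.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lines 3 and 4 are dynamic programs over $\Lambda$. The totals in Lemma~\ref{lem:structure} are always a possible choice in line 4, so the output is always fair. By the two lemmas, its expected cost is at most
$(\frac94+O(\eta))\OPT+O(\delta)\E\sum_i|R_i|\Delta_i$.
The last sum is at most $\vol(R)$. Apply~\eqref{eq:vol}, and take $\eta$ to be a small multiple of $\epsilon$.
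\end{proof}

\section{Rounding a Layer}\label{sec:round}

We must preserve the number of real pieces in each class, so we sample names with their fractional probabilities. If we did this independently, two nearly equal pieces could both be chosen, and one host would be wasted. We therefore give labels to the pieces, and sample pieces with the same label together. Each label must be used by only a bounded number of pieces, and pieces that overlap heavily should tend to share a label.

We use constants $L=\lceil2k\kappa/\delta\rceil$, $M$, $m_0$, $H$, and $\Delta_0$. The last four are chosen sufficiently large, in this order. The layer is \emph{small} if $m<m_0\Delta$, and \emph{large} otherwise.

\subsection{The relaxation}

We guess the numbers $N_\gamma$, the total of the free hosts, and the total $c_b$ of the atoms in each block $b$. In a small layer we also guess the set of used names, of which there are at most $m_0/\delta$, and forbid all others. There are polynomially many guesses. For each one, a dynamic program finds the cheapest list of free hosts, and we solve and round the following linear program. We skip infeasible guesses and keep the best plan for each total.

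For a block with atoms $K_1,\dots,K_s$, form a directed graph on $\{0,\dots,s\}\times\Lambda$. Every mode of $K_h$ with total $c'$ gives arcs $(h-1,c)\to(h,c+c')$. The program contains a unit flow $\varphi$ from $(0,0)$ to $(s,c_b)$. For an arc $\alpha$ of a whole mode with host $\tau$, it has a variable $z_{\alpha,v}\in[0,\varphi_\alpha]$ for each vertex $v$ allowed in the piece. For each color $c$, these variables sum to at most $\tau_c\varphi_\alpha$ over the vertices of color $c$.

The program also contains a Sherali--Adams pseudo-distribution for $(X_v)_{v\in R_i}$, of a sufficiently large constant level. This is a consistent family of distributions, one for each set of at most that many variables. We write $\Pr$ for its probabilities. The possible values of $X_v$ are $\bot$, the atoms for which $v$ is eligible, and the names $j$ with $v\in V_j$. We impose four conditions.
\begin{enumerate}[label=(S\arabic*)]
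\item If $X_v=j$, then the anchor of $j$ has value $j$.
\item For every name $j$, color $c$, and assignment $\mathcal E$ to fewer variables than the level,
\[
\sum_{v\text{ of color }c}\Pr[\mathcal E,\ X_v=j]\le\capa(\gamma_j)_c\Pr[\mathcal E].
\]
\item For every class $\gamma$, the sum of $\Pr[\text{the anchor of $j$ has value }j]$ over the real names $j$ of class $\gamma$ is at most $N_\gamma$.
\item $\mu_{v,K}:=\Pr[X_v=K]$ equals the sum of $z_{\alpha,v}$ over the whole-mode arcs of $K$.
\end{enumerate}
Let $Y_{vw}$ be the probability that $X_v$ and $X_w$ are the same name. The objective $\Phi$ is linear in these variables, and we minimize it. For the guess that matches a layer solution $X$, the optimum is at most $\Phi(X)$.

\subsection{Labels from a voter model}

Suppose first that the layer is large. At steps $s=1,2,\dots$ we draw independent uniform \emph{pivots} $u_s\in R_i$, and give each step a label. At time $t$, the \emph{window} of a name $j$ consists of the last $L$ steps $s\le t$ with $u_s\in V_j$, or of all such steps if there are fewer than $L$.

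Given values of $X$ on the pivots of the window, the \emph{label of $j$} is the label of the latest step $s$ in the window with $X_{u_s}=j$. If there is no such step, then $j$ has no label. Thus ``$j$ has label $r$'' is an event on at most $L$ variables.

To label step $s$, draw $X_{u_s}$ from its marginal. If it is a name $j$, also draw the values on the window of $j$ at time $s-1$, conditioned on $X_{u_s}=j$. If $j$ then has a label, step $s$ copies it, and the step that supplied it is the \emph{parent} of $s$. In all other cases step $s$ gets a new label. The draws for different steps are independent. Informally, a random vertex picks one of its fractional pieces, and all pieces through that vertex adopt its label.

Put $T=\lceil m/(\delta\Delta)\rceil$ and stop at a uniform time in $\{T,\dots,2T-1\}$. Let $Z_r$ be the set of steps with label $r$. In a small layer, we simply give every name the same label.

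With the pivots and their labels fixed, define
\begin{gather*}
p_v(r)=\sum_j\Pr[X_v=j,\ j\text{ has label }r],\\
q_{vw}(r,j)=\Pr[X_v=X_w=j,\ j\text{ has label }r],\qquad q_{vw}(r)=\sum_jq_{vw}(r,j).
\end{gather*}
For a pair $vw$ of distinct vertices we abbreviate
\[
q=q_{vw},\quad a=p_v-q,\quad b=p_w-q,\quad y=\|q\|_1,\quad x=1-y .
\]
The vectors $a$ and $b$ are nonnegative and have $\ell_1$-norm at most $x$. Also $y\le Y_{vw}$. Put
\[
Q=y^2-\|q\|_2^2,\qquad \sigma=\ip{q}{a+b},\qquad
\Gamma_{vw}=\tfrac12Q-\tfrac12x\sigma+y\ip ab .
\]
The quantity $4\Gamma_{vw}$ measures how much a step at $v$ or at $w$ concentrates the labels at the other vertex. Labels cannot keep concentrating forever, and this gives part (ii) of the next lemma. Sums over $vw$ range over unordered pairs in $R_i$, of either sign.

\begin{lemma}\label{lem:labels}
The labels satisfy:
\begin{enumerate}[label=(\roman*)]
\item $\E\sum_{vw}(Y_{vw}-y_{vw})=O(\delta)m\Delta$;
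\item $\E\sum_{vw}\Gamma_{vw}\le O(\delta)m\Delta$;
\item in a large layer, $\E\sum_r|Z_r|^2=O_\delta(m/\Delta)$.
\end{enumerate}
\end{lemma}

By (iii), most labels involve few pivots, so the pseudo-distribution can be sampled on each label separately. We say that a label \emph{claims} the vertices in its pieces.

\begin{lemma}\label{lem:sample}
Given the labelling, one can sample, independently for each label $r$, a set of names with disjoint pieces, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Label $r$ claims $v$ with probability at most $p_v(r)$.
\item Let $\hat q_{vw}(r,j)$ be the probability that $r$ puts both $v$ and $w$ in the piece of $j$, and let $\varepsilon_{vw}=\sum_{r,j}|\hat q_{vw}(r,j)-q_{vw}(r,j)|$. Then $\E\sum_{vw}\varepsilon_{vw}=O(\delta)m\Delta$.
\item One can delete vertices and pieces so that every piece obeys the cap of its class, and at most $N_\gamma$ real pieces of each class $\gamma$ remain. In expectation this destroys $O(\delta)m\Delta$ positive edges inside pieces.
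\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:round}.

\subsection{Resolving conflicts}

Independently for each block, sample a path according to the flow $\varphi$. This fixes modes whose total is exactly $c_b$. For each whole-mode arc $\alpha$ on the path, sample a piece that fits its host and has marginals $z_{\alpha,v}/\varphi_\alpha$. This is possible because the constraints on the piece describe a partition matroid polytope.

We now regard every atom $K$ as an additional label, with $p_v(K)=\mu_{v,K}$ and $q_{vw}(K)=0$. We still have $\|p_v\|_1\le1$. The atoms that can claim a given vertex lie in different blocks, so all claims on that vertex are independent. For labels $r\ne s$, put
\[
\ell^v_{rs}=\frac12+\frac{p_v(s)-p_v(r)}5 .
\]
Note that $\ell^v_{rs}+\ell^v_{sr}=1$. Order the labels, and for each pair $r<s$ draw one uniform $\xi_{rs}\in[0,1]$, shared by all vertices. If $r$ and $s$ both claim $v$, remove $v$ from $r$ when $\xi_{rs}<\ell^v_{rs}$, and from $s$ otherwise. All these removals refer to the original claims. Afterwards the pieces are disjoint.

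Extend $a$ and $b$ to the atom labels. This does not change $Q$ or $\sigma$, and we keep $\Gamma_{vw}$ as defined before. As we show below, the chance that a conflict destroys the edge $vw$ is essentially at most
\[
\loss_{vw}=\sum_{r\ne s}q_r\Big(a_s\ell^v_{rs}+b_s\ell^w_{rs}+q_s\max\{\ell^v_{rs},\ell^w_{rs}\}\Big).
\]
The next lemma determines the ratio $9/4$.

\begin{lemma}\label{lem:pair}
Every pair satisfies $\loss_{vw}\le\frac58x+\frac54\Gamma_{vw}$ and $-\Gamma_{vw}\le\frac12y$.
\end{lemma}

\begin{proof}
We start with the second inequality. For each $r$ we have $(x-a_r)(x-b_r)\ge0$, and so $x(a_r+b_r)-2a_rb_r\le x^2$. Since $Q\ge0$,
\[
-\Gamma_{vw}\le\tfrac12\sum_rq_r\big(x(a_r+b_r)-2a_rb_r\big)\le\tfrac12x^2y\le\tfrac12y .
\]

For the first inequality we prove the stronger bound $\loss_{vw}\le\frac58(x+Q-x\sigma)$. Add a new coordinate to $a$, and another to $b$, so that both have $\ell_1$-norm exactly $x$. This only increases $\loss_{vw}$ and leaves $Q$ and $\sigma$ unchanged. Using $p_v=q+a$ and $\|a\|_2^2\le x^2$, we get
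\begin{align*}
\sum_{r\ne s}q_ra_s\ell^v_{rs}
&=\frac{xy-\ip qa}2+\frac{y\ip a{p_v}-x\ip q{p_v}}5\\
&\le\frac{xy-\ip qa}2+\frac{x^2y-x(y^2-Q)+(y-x)\ip qa}5 .
\end{align*}
The same holds with $b$ and $w$ in place of $a$ and $v$.

Next write the maximum as $\frac12(\ell^v_{rs}+\ell^w_{rs})+\frac12|\ell^v_{rs}-\ell^w_{rs}|$. By symmetry in $r$ and $s$, the first part contributes $Q/2$. Since $|\ell^v_{rs}-\ell^w_{rs}|\le(a_r+b_r+a_s+b_s)/5$, the second contributes at most $y\sigma/5$. Adding these bounds and using $x+y=1$ gives
\[
\loss_{vw}-\tfrac58(x+Q-x\sigma)\le
x\Big(\frac{y(7-4y)}5-\frac58\Big)+Q\Big(\frac{2x}5-\frac18\Big)-\sigma\Big(\frac1{10}-\frac x{40}\Big).
\]
The last term is nonpositive. So is the first, because $y(7-4y)/5\le49/80$. If $x\le5/16$, the middle term is nonpositive too. Otherwise $y<11/16$, and we use $Q\le y^2$. Then $40$ times the sum of the first two terms is at most
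\[
16y^3-77y^2+81y-25\le-66y^2+81y-25 .
\]
This is negative, since $81^2=6561<6600=4\cdot66\cdot25$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
After resolving conflicts, make the deletions of Lemma~\ref{lem:sample}(iii). Drop the virtual pieces, and place each real piece in a free host of its class. Together with the atoms, this is a plan with exactly the guessed total. Its expected host cost is that of the relaxation. It remains to compare gains.

Consider a positive edge $vw$ in $R_i$, and condition on the labelling. Write $\hat q_s=\sum_j\hat q_{vw}(s,j)$, with $\hat q_s=0$ for atoms. Suppose that label $r$ puts $v$ and $w$ in one piece. The claims of another label $s$ are independent of this event, and $s$ claims both ends with probability at least $\hat q_s$. Both ends use the same threshold. Hence $s$ removes an end from $r$ with probability at most
\[
p_v(s)\ell^v_{rs}+p_w(s)\ell^w_{rs}-\hat q_s\min\{\ell^v_{rs},\ell^w_{rs}\}
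\le a_s\ell^v_{rs}+b_s\ell^w_{rs}+q_s\max\{\ell^v_{rs},\ell^w_{rs}\}+|\hat q_s-q_s| .
\]
Without the last term, the right side sums to at most $2$ over $s$. Also $\sum_r\hat q_r\le1$. So the expected number of pieces in which $vw$ is placed and then destroyed is at most $\loss_{vw}+3\varepsilon_{vw}$. The edge therefore survives in a real piece with probability at least
\[
\Pr[X_v=X_w\text{ is a real name}]-(Y_{vw}-y_{vw})-4\varepsilon_{vw}-\loss_{vw}.
\]
The first inequality of Lemma~\ref{lem:pair} bounds the losses of the positive edges in terms of their $\Gamma_{vw}$. Lemma~\ref{lem:labels}(ii) transfers this sum to the negative edges, where the second inequality applies. Together with Lemma~\ref{lem:labels}(i), we obtain
\begin{align*}
\E\sum_{vw\in E^+}\loss_{vw}
&\le\tfrac58\,\E\sum_{vw\in E^+}x_{vw}-\tfrac54\,\E\sum_{vw\in E^-}\Gamma_{vw}+O(\delta)m\Delta\\
&\le\tfrac58\Big(\sum_{vw\in E^+}(1-Y_{vw})+\sum_{vw\in E^-}Y_{vw}\Big)+O(\delta)m\Delta .
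\end{align*}

Now consider a vertex $v$ eligible for $K$, and let $\mu=\mu_{v,K}$. The other labels have total mass at most $1-\mu$ at $v$. So $v$ is claimed by $K$ and then removed with probability at most
\[
\mu(1-\mu)\Big(\frac12+\frac{1-2\mu}5\Big)\le\frac58(1-\mu).
\]
Such a removal lowers the credit by $g(v,K)$.

Altogether, the expected gain falls short of the fractional gain by at most $\frac58$ of the fractional penalty, plus $O(\delta)m\Delta$. Gains are doubled in the value, and the lemma follows.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We reduce from Label Cover. An instance is a simple bipartite graph with a map $\pi_e:\Sigma\to[q]$ on each edge. Left nodes take answers in $\Sigma$, and right nodes take answers in $[q]$. An edge is satisfied if $\pi_e$ sends its left answer to its right answer. For every $\theta>0$ there are constant alphabets for which it is NP-hard to tell whether all edges can be satisfied, or at most a $\theta$ fraction. This holds when all degrees lie between $1/\theta$ and a constant~\cite{ALMSS,Raz,Feige}.

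\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Give each node a \emph{signature} from a set of constant size. Nodes at distance at most two get different signatures, and the two sides use disjoint sets of signatures.

For each node $u$, create a positive clique $K_u$ of size $L$, where $L$ is a large constant. For each edge $e=uv$, with $u$ on the left, and each $z\in\{0,1\}^q$, create a \emph{connector} $(e,z)$. It has positive edges to all of $K_u\cup K_v$. All other edges are negative. Let $N$ be the number of connectors.

The \emph{type} of $(e,z)$ consists of the signatures of $u$ and $v$, the map $\pi_e$, and $z$. The number $t$ of possible types is a constant independent of $L$. The connectors at a given node have distinct types.

A left node with answer $s$ \emph{selects} its connectors $(e,z)$ with $z_{\pi_e(s)}=1$. A right node with answer $s$ selects its connectors with $z_s=0$. A set of types is \emph{valid} if some node with some answer selects connectors of all those types.

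The groups are as follows. All connectors form one group, with upper bound $t/L$. For each invalid set $B$ of types, the connectors with type in $B$ form a group, with upper bound $(|B|-\frac12)/L$. There are at most $2^t$ groups. If $V$ itself breaks a bound, then no fair clustering exists and, by completeness below, the Label Cover instance is unsatisfiable. So we may assume that $V$ is fair.

\para{Completeness}
Suppose that all edges are satisfied. Then each connector is selected by exactly one of its two nodes. Cluster each $K_u$ with the connectors that $u$ selects. Such a cluster has at least $L$ vertices, at most $t$ connectors, and at most $|B|-1$ connectors with type in any invalid set $B$. So the clustering is fair, and its cost is at most $N(L+t)$.

\para{Soundness}
Suppose that at most a $\theta$ fraction of the edges can be satisfied. Consider a fair clustering of cost at most $2LN$. Put $\zeta=\min\{\theta,1/(4t)\}$, and call a cluster $S$ \emph{near} $u$ if $|S\triangle K_u|\le\zeta L$. At most one cluster is near each node.

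A clique vertex whose cluster is near no node is incident to at least $\zeta L-t\ge\zeta L/2$ disagreements. There are thus at most $8N/\zeta$ such vertices. By the bound on the first group, these clusters contain at most $16tN/(\zeta L)\le\theta N$ connectors, for large $L$.

Let $S$ be near $u$, and let $B$ be the set of types in $S$. Then $B$ is valid, because $|B|>(|B|-\frac12)(1+\zeta)$. Choose a node $u'$ and an answer $s$ that witness this. If $u'$ has the signature of $u$, give $u$ the answer $s$. Then every connector of $u$ in $S$ is selected by $u$, since selection is determined by the side, the type, and the answer.

If $u'$ has another signature, then the connectors of $u$ in $S$ all come from one edge: the edge whose other end has the signature of $u'$. Call this edge, if it exists, \emph{spoiled}. Give arbitrary answers to all nodes that have none.

There is at most one spoiled edge per node, so the degree bound implies that at most a $2\theta$ fraction of the edges are spoiled. At least a $1-3\theta$ fraction are therefore neither spoiled nor satisfied. On each such edge, a quarter of the connectors are selected by neither end. They lie in no cluster near either end.

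A connector in a cluster near some node has at least $(1-\zeta)L$ disagreements with clique vertices. If that node is not one of its two ends, it has at least $(3-2\zeta)L$. The cost is therefore at least
\[
(1-\theta)(1-\zeta)LN+\Big(\frac{1-3\theta}4-\theta\Big)(2-\zeta)LN=\Big(\frac32-O(\theta)\Big)LN .
\]
Taking $\theta$ small and then $L$ large proves the theorem.
\end{proof}

\section{Conclusions}

For a fixed number of groups, correlation clustering under any fairness constraint can be approximated within $9/4+\epsilon$, and no ratio below $3/2$ holds for all such constraints unless $\mathrm{P}=\mathrm{NP}$. We do not know the best ratio between these two values. Our lower bound uses overlapping groups, so it does not apply to proportional fairness. Our algorithm does not cover general bounds on an unbounded number of groups. Its running time has a very large exponent, and we make no claim that it is practical.

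\begin{thebibliography}{99}\small
\bibitem{AGSS} S.~Ahmadi, S.~Galhotra, B.~Saha, and R.~Schwartz. Fair correlation clustering. arXiv:2002.03508, 2020.
\bibitem{AEKM19} S.~Ahmadian, A.~Epasto, R.~Kumar, and M.~Mahdian. Clustering without over-representation. In {\em KDD}, 2019.
\bibitem{AEKM} S.~Ahmadian, A.~Epasto, R.~Kumar, and M.~Mahdian. Fair correlation clustering. In {\em AISTATS}, 2020.
\bibitem{AN} S.~Ahmadian and M.~Negahbani. Improved approximation for fair correlation clustering. In {\em AISTATS}, 2023.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. {\em J.~ACM}, 45(3), 1998.
\bibitem{AK} S.~Azizeddin and E.~Kipouridis. Correlation clustering beyond the integrality gap of the cluster LP. arXiv:2612.40007.
\bibitem{BBC} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering. {\em Mach. Learn.}, 56, 2004.
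\bibitem{BRS} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In {\em FOCS}, 2011.
\bibitem{BCFN} S.~K. Bera, D.~Chakrabarty, N.~Flores, and M.~Negahbani. Fair algorithms for clustering. In {\em NeurIPS}, 2019.
\bibitem{Cao} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl. Understanding the cluster LP for correlation clustering. In {\em STOC}, 2024. Full version arXiv:2404.17509.
\bibitem{CCDN} D.~Chakraborty, K.~Chatterjee, D.~Das, and T.-L. Nguyen. Generalizing fair clustering to multiple groups: Algorithms and applications. In {\em AAAI}, 2026.
\bibitem{CCDNN} D.~Chakraborty, K.~Chatterjee, D.~Das, T.-L. Nguyen, and R.~Nobahari. Towards fair representation: Clustering and consensus. In {\em COLT}, 2025.
\bibitem{CGW} M.~Charikar, V.~Guruswami, and A.~Wirth. Clustering with qualitative information. {\em JCSS}, 71(3), 2005.
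\bibitem{CKLV} F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii. Fair clustering through fairlets. In {\em NIPS}, 2017.
\bibitem{CLLN} V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman. Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering. In {\em FOCS}, 2023.
\bibitem{CLN} V.~Cohen-Addad, E.~Lee, and A.~Newman. Correlation clustering with Sherali-Adams. In {\em FOCS}, 2022.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. {\em J.~ACM}, 45(4), 1998.
\bibitem{GS} D.~Garc\'ia-Soriano and A.~Schohn. Approximate dual separation for the cluster LP: A 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. {\em J.~ACM}, 32(1), 1985.
\bibitem{HL} R.~A. Holley and T.~M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. {\em Ann. Probab.}, 3(4), 1975.
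\bibitem{Ma} C.~Ma, G.~Chen, Y.~Chen, G.~Lin, J.~Ma, and L.~Wang. Improved approximation algorithms for capacitated cluster editing. arXiv:2611.05916, 2026.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In {\em SODA}, 2012.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. {\em SICOMP}, 27(3), 1998.
\bibitem{SZ} R.~Schwartz and R.~Zats. Fair correlation clustering in general graphs. In {\em APPROX}, 2022.
\end{thebibliography}

\appendix

\section{Deferred Proofs of Section~\ref{sec:overview}}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $\CO$ be an optimal fair clustering. We use $\chi(S)$ as a host for each $S\in\CO$, so the totals add up to $\chi(V)$.

Let $\mov(v)$ be the size of the symmetric difference of the clusters of $v$ in $\CA$ and $\CO$. The triangle inequality gives $\sum_v\mov(v)\le10\OPT$. Call a quantity \emph{negligible} if its expectation is $O(\eta)\OPT$. By~\eqref{eq:vol}, this includes $O(\delta)\vol(R)$.

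An atom $K\subseteq A$ is \emph{intact} if $|S\triangle A|\le\eta|A|$ for some $S\in\CO$, and \emph{broken} otherwise. For an intact atom, $S$ is its \emph{home}, and the vertices of $K\setminus S$ are \emph{displaced}. An atom has at most one home, and a cluster is the home of at most one atom.

\para{Step 1: Three negligible sets of pairs}
\begin{enumerate}[label=(\alph*)]
\item For a broken atom $K\subseteq A$, take the negative edges inside $K$ and the positive edges leaving $K$. Every $v\in A$ has $\mov(v)>\eta|A|$. So the number of these edges is at most
\[
\sum_{v\in K}\big(\err(v)+|A\setminus K|\big)\le2\eta^2|A|^2\le2\eta\sum_{v\in A}\mov(v).
\]
\item For a displaced vertex $u$ of an atom $K\subseteq A$ with home $S$, take the positive edges from $u$ to $V\setminus(S\cap K)$. There are at most $\err(u)+|A\setminus S|+|A\setminus K|\le3\eta|A|$ of them, while $\mov(u)\ge|A\cap S|\ge|A|/2$.
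\item For the home $S$ of $K\subseteq A$, take all pairs inside $S\setminus K$. Their number is at most
\[
|S\setminus A|^2+|A\setminus K|^2\le\eta|A||S\setminus A|+\eta^2|A||A\setminus K|
\le2\eta\sum_{v\in S\cap A}\mov(v)+\eta\sum_{v\in A}\err(v).
\]
\end{enumerate}
Summed over all atoms, each of the three counts is negligible.

\para{Step 2: One piece per host}
Let $c_2$ be the number of negative edges that lie inside clusters of $\CO$ and have an end outside $R$. Put $c_1=\OPT-c_2$.

If $S$ is the home of $K$, use a whole mode with host $\chi(S)$ and, for now, the piece $S\cap(K\cup R)$. Its credit is at least $e(S\cap K)+\sum_{v\in S\cap R}g(v,K)$, less the edges in (b). Every positive edge of $S$ that this expression omits either lies inside $S\setminus K$, or joins $K$ to a vertex of another atom. Such a vertex is displaced or belongs to a broken atom. So all omitted edges are in (a), (b), or (c).

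If $S$ is not a home, its \emph{parts} are the nonempty sets among $S\cap R$ and $S\cap K$ for broken atoms $K$. Positive edges of $S$ that lie inside no part are in (a) or (b). Give the host $\chi(S)$ to a largest part. If that part is $S\cap R$, then the host is free and $S\cap R$ is a real piece. If it is $S\cap K$, then the host joins the split mode of $K$, and $S\cap R$ is a virtual piece. If $S$ has no parts, its host is one of the further hosts.

Let $s_1\ge s_2\ge\cdots$ be the sizes of the parts. Those without a host contain at most $\sum_{h\ge2}\binom{s_h}2\le\frac12\sum_{h\ge2}s_1s_h$ edges. A pair that joins two different parts is counted in $c_2$ or lies in (a). So over all clusters we lose at most $c_2/2$ edges here, plus a negligible number.

It remains to check that the greedy filling in a split mode is good enough. Order the hosts of a broken atom so that the sizes $n_h$ of their parts decrease, and let $n'_h$ be the greedy sizes. Greedy filling maximizes every prefix sum. Also $\binom{n'}2-\binom n2\ge n(n'-n)$ for all integers $n,n'$. Summation by parts now gives $\sum_h\binom{n'_h}2\ge\sum_h\binom{n_h}2$. The negative edges subtracted in the credit are in (a).

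Thus the gain so far is at least $\sum_{S\in\CO}e(S)-c_2/2$, up to a negligible amount.

\para{Step 3: Trimming}
We delete vertices of $R$ from pieces, and set their values to $\bot$, until all requirements of a layer solution hold. For $v\in S\cap R$, let $s=|K|$ if $S$ is the home of $K$, and $s=|S|$ otherwise. In both cases $|S|\ge s/2$. Deleting $v$ loses at most $\min\{\deg(v),s\}$ edges, counting both credited edges and edges of real or virtual pieces. Vertices of degree zero are deleted for free.
\begin{enumerate}
\item Delete $v$ if $\deg(v)>s/\delta$. The loss is at most $\delta\deg(v)$.
\item Delete $v$ if $1\le\deg(v)<\delta s$. The loss is at most $\delta s$, while $v$ has at least $s/4$ negative edges inside $S$.
\item Delete $v$ if $\deg(v)$ and $s$ lie in different layers. For a remaining vertex this has probability at most $\delta$.
\item If $S$ is the home of $K$, delete $v$ unless it is eligible for $K$. If $K$ is not a candidate, the loss is at most $\delta\deg(v)$. Otherwise $v$ is deleted with probability at most $\delta$, since it has at most $1/\delta$ candidates.
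\end{enumerate}
These losses are negligible. Now let $P\subseteq S\cap R$ be a nonempty real or virtual piece. The size $|S|$ and all degrees in $P$ lie in one layer $[\Delta,\kappa\Delta)$. Let $\gamma$ be the class of $\chi(S)$.
\begin{enumerate}[resume]
\item Delete at most $\delta\Delta$ vertices so that $\chi(P)\le\capa(\gamma)$. The loss is at most $\delta\Delta|P|$.
\item Repeatedly delete vertices with fewer than $\delta\Delta$ positive neighbors in $P$. Again the loss is at most $\delta\Delta|P|$.
\item If $P$ is still nonempty, draw $k$ independent uniform vertices of $P$. Delete every vertex outside their closed neighborhoods. Each vertex is deleted with probability at most $(1-\delta/\kappa)^k\le\delta$.
\end{enumerate}
The expected loss is $O(\delta)\sum_{v\in P}\deg(v)$, which is negligible when summed over the pieces.

The $k$ drawn vertices, the class $\gamma$, and the flag form the name of $P$. The final piece contains its anchor and at least $\delta\Delta$ neighbors of it. So distinct pieces have distinct names, and a layer uses at most $m/(\delta\Delta)$ names. A free host whose piece has become empty is moved to the further hosts. We now have valid layer solutions.

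\para{Step 4: The penalty}
A negative edge counted in a penalty lies inside $R$ and inside a cluster of $\CO$, so it is counted in $c_1$. A positive edge counted in a penalty is cut by $\CO$, or lies in (a), (b), or (c), or was lost in Step 3. No edge is counted twice. So the penalties add up to at most $c_1$ plus a negligible amount. By~\eqref{eq:cost},
\[
\E\Big[|E^+|+h_0+\sum_i\Phi(X^i)\Big]\le\OPT+c_2+\tfrac54c_1+O(\eta)\OPT\le\big(\tfrac94+O(\eta)\big)\OPT .\qedhere
\]
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:round}}\label{app:round}

Recall that $D/L\le\delta\Delta$. In a large layer, $m/T\le\delta\Delta$ and $T=O_\delta(m/\Delta)$.

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
In a small layer there is only one label. Then $y=Y_{vw}$ and $Q=0$, and $\Gamma_{vw}=-\frac y2\big(a(x-b)+b(x-a)\big)\le0$. So assume that the layer is large.

We use the following symmetry twice. Fix $v$ and $j$, and draw $h$ independent uniform vertices of $V_j$. Consider the $h$ events that $X_v=j$ and that a specified draw is the only draw with value $j$. These events are disjoint and have the same expected probability. So each has expected probability at most $\Pr[X_v=j]/h$. Given the size of a window, its pivots are draws of this kind.

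\para{Part (i)}
Suppose that the window of $j$ has size $h$. Treat a uniform $w\in V_j$ as one more draw. The symmetry gives
\[
\E\sum_{w\in V_j}\Pr[X_v=X_w=j,\ j\text{ has no label}]\le\frac{|V_j|}{h+1}\Pr[X_v=j].
\]
At time $t\ge T$ we have $h=\min\{L,B\}$, where $B$ is binomial with parameters $t$ and $|V_j|/m$. Since $\E[1/(B+1)]\le m/(t|V_j|)$, the expectation of $|V_j|/(h+1)$ is at most $D/L+m/T\le2\delta\Delta$. Now sum over $j$ and $v$.

\para{Part (ii)}
Let $\Psi_t=\sum_v\|p_v\|_2^2$ at time $t$, so that $0\le\Psi_t\le m$. Suppose that the next pivot is $w$, and let $\lambda$ be the label of this step. Then $\lambda$ is an old label $r$ with probability $p_w(r)$, and is new otherwise. The term $\|p_w\|_2^2$ cannot decrease, because every name taken by $X_w$ now has label $\lambda$.

Consider $v\ne w$, and let $q,a,b,x,y$ refer to the pair $vw$ before the step. The mass on which $X_v=X_w$ is a name is at least $y$, and it gets label $\lambda$. The mass counted by $a$ keeps its labels, with one exception. The exception occurs when $X_v=j$, $w\in V_j$, the window of $j$ is full, and only its oldest step has value $j$. Let $l_{vw}$ be the probability of this exception. The symmetry gives $\E\sum_wl_{vw}\le D/L$.

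After the step, the term of $v$ is at least $\|a+y\mathbf e_\lambda\|_2^2-2l_{vw}$, where $\mathbf e_\lambda$ is the unit vector of $\lambda$. Averaging over $\lambda$, and using $p_w=q+b$, we get
\begin{align*}
\E_\lambda\|a+y\mathbf e_\lambda\|_2^2-\|a+q\|_2^2
&=y^2-\|q\|_2^2+2y\ip a{q+b}-2\ip aq\\
&=Q-2x\ip qa+2y\ip ab .
\end{align*}
Adding the same expression with $v$ and $w$ exchanged gives $4\Gamma_{vw}$. The pivot is uniform, so
\[
\E[\Psi_{t+1}-\Psi_t]\ge\frac4m\,\E\sum_{vw}\Gamma_{vw}-\frac{2D}L .
\]
Average over $t\in\{T,\dots,2T-1\}$. The left side telescopes to at most $m/T$. Hence $4\,\E\sum_{vw}\Gamma_{vw}\le3\delta m\Delta$ at the random stopping time.

\para{Part (iii)}
The sets $Z_r$ are the trees of the parent forest. Given the pivots, different steps choose their parents independently, and $s$ chooses $s'$ with probability at most $Y_{u_su_{s'}}$. For every $v$, we have $\sum_wY_{vw}\le D$, including the term $w=v$. By removing leaves one at a time, we see that a fixed tree on the steps, with $h$ edges, occurs with probability at most $(D/m)^h$.

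Two steps in one tree are joined to their lowest common ancestor by two increasing chains. Each chain is determined by its set of steps. Therefore
\[
\E\sum_r|Z_r|^2\le2T\Big(\sum_{h\ge0}\binom{2T}h\Big(\frac Dm\Big)^h\Big)^2\le2Te^{4TD/m}=O_\delta(m/\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Each label works with its own copy of the pseudo-distribution. To \emph{reveal} a variable is to sample it from its marginal and condition on the result. We reveal $O_\delta(1)$ variables per label. We choose the level large enough to allow this, with $L+3$ variables to spare. Even when the variables are chosen adaptively, conditional probabilities then average to the original ones.

\para{Opening names}
In a small layer, the single label opens all guessed names, and we put $U=R_i$.

In a large layer, a label $r$ with $|Z_r|>M$ opens nothing. If a name has label $r$, then it is the value of a pivot of $Z_r$. So such a label contributes at most $|Z_r|D^2$ to $\sum_{vw}\varepsilon_{vw}$. By Lemma~\ref{lem:labels}(iii), the expected total is $O_\delta(m\Delta)/M$. This is at most $\delta m\Delta$ for large $M$.

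Every other label $r$ reveals $X$ on the pivots of $Z_r$, and then on the windows of the names that appear. This determines the set of names that have label $r$. These names are \emph{open}, and $U$ is the union of their supports. There are at most $|Z_r|$ open names, so $|U|\le MD$.

In both cases at most $2T$ names are opened over all labels, and the sum of $|U|^2$ over the labels is $O_\delta(m\Delta)$. Here the hidden constant may depend on $M$ and $m_0$.

\para{Removing correlations}
If $\Delta<\Delta_0$, then $|U|=O_\delta(1)$. We reveal all of $U$ and let the piece of an open name $j$ be $\{v:X_v=j\}$. This introduces no error, and (S2) ensures that the caps hold.

Suppose now that $\Delta\ge\Delta_0$. We use the conditioning argument of~\cite{BRS,RT}. Choose $h$ uniformly from $\{0,\dots,H-1\}$, and reveal $h$ independent uniform vertices of $U$. In the current conditional pseudo-distribution, write
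\[
C_j(v,w)=\Pr[X_v=X_w=j]-\Pr[X_v=j]\Pr[X_w=j].
\]
Revealing $X_w$ increases the expectation of $\sum_j\Pr[X_v=j]^2$ by at least
\[
\sum_{j:\Pr[X_w=j]>0}\frac{C_j(v,w)^2}{\Pr[X_w=j]}\ge\Big(\sum_j|C_j(v,w)|\Big)^2 .
\]
The average of $\sum_j\Pr[X_v=j]^2$ over $v\in U$ stays in $[0,1]$. So after the $h$ steps, the expected average of $\sum_j|C_j(v,w)|$ over $v,w\in U$ is at most $H^{-1/2}$. For large $H$, the expected sum of these errors over all pairs and labels is at most $\delta m\Delta$.

\para{Choosing the pieces}
Call a color \emph{light} if its cap is at most $\delta\Delta$ in every class, and \emph{heavy} otherwise. There are $O_\delta(1)$ heavy colors. We assign each $v\in U$ to each open name $j$ with its current probability $\Pr[X_v=j]$, and to at most one name.

Vertices of heavy colors are assigned independently. For a light color, (S2) says that these probabilities form a fractional bipartite matching of vertices to names, with the caps as capacities. This polytope is integral, so we can sample an integral assignment with the same marginals. Different colors are treated independently.

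Averaging over the revealed values shows that a label $r$ that was not discarded claims $v$ with probability exactly $p_v(r)$. This proves (i).

For a pair whose two vertices are assigned independently, the contribution to $\varepsilon_{vw}$ is bounded by the correlation errors above. For a pair of the same light color, use $|\hat q-q|\le\hat q+q$. For fixed $v$ and $r$, the sum of this bound over $j$ and over all $w$ of that color is at most $2\delta\Delta\,p_v(r)$. For $\hat q$ this holds because the assignment obeys the caps, and for $q$ it follows from (S2). These pairs therefore contribute at most $2\delta m\Delta$. This proves (ii).

\para{Deletions}
A cap can be exceeded only when $\Delta\ge\Delta_0$, and only by a heavy color. Given the revealed values, the count of such a color in a piece is a sum of independent indicators. By (S2), its mean is at most the cap, which is less than $\kappa\Delta$. So the expected excess is at most $\sqrt{\kappa\Delta}$. Deleting a vertex destroys at most $D$ edges. The expected loss over all pieces is $O_\delta(m\sqrt\Delta)$, which is at most $\delta m\Delta$ for large $\Delta_0$.

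In a small layer, the guess already ensures that at most $N_\gamma$ real names of class $\gamma$ are open. In a large layer, a name can have a label only if its anchor takes that name, by (S1). So by (S3), the number of real pieces of class $\gamma$ has mean at most $N_\gamma$. Given the labelling, this number is a sum of independent variables in $[0,M]$, one per label. Its expected excess over $N_\gamma$ is therefore at most $\sqrt{MN_\gamma}$.

Deleting a piece destroys at most $D^2$ edges, and $N_\gamma\le m/(\delta\Delta)$. Over all classes, the expected loss is $O_\delta\big(m\Delta\sqrt{M\Delta/m}\big)$, where the hidden constant does not depend on $m_0$. Since $m\ge m_0\Delta$, this is at most $\delta m\Delta$ for large $m_0$. This proves (iii).
\end{proof}

\end{document}
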